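# Milnor's curvature–torsion invariant beyond 6π

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams, George, Hudson, Morrison, Starkston, Taylor and Turanova proved that a knot has curvature–torsion 6π exactly when its projective superbridge index is 3. They asked whether the first invariant is always 2π times the second. We show that this fails for knots of every projective superbridge index at least 4, and we determine all pairs of values that the two invariants take on links. We also prove their conjecture that the braid index is bounded by a quadratic function of the spiral index, and show that the quadratic order is optimal.

## 1. Results

A *diagram* $D$ is a smooth link diagram whose curvature has only simple zeros, its *inflection points*. Let $\nu(D)$ be their number, which is even on each component. For a direction $w$ not normal to an inflection tangent, let $\mu(D,w)$ be the number of local maxima of $D$ in direction $w$. Minimizing over diagrams of a link $L$, set

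$$\mathrm{br}(L)=\min_D\min_w\mu(D,w),\qquad \mathrm{psb}(L)=\min_D\max_w\mu(D,w),$$

$$\mathrm{ct}(L)=\min_D\min_w\big(\mu(D,w)+\tfrac12\nu(D)\big),\qquad \mathrm{sp}(L)=\min_{\nu(D)=0}\mu(D,w).$$

Here br is the bridge index, and psb and sp are the *projective superbridge index* and *spiral index* of [A]. Milnor's invariant [Mi] is $(\kappa+\tau)[L]=\inf\int(\kappa+|\tau|)\,ds$. Honma and Saeki [HS] proved that it equals $2\pi\,\mathrm{ct}(L)$. We write $\beta$ for the braid index, minimized over orientations if none is specified.

### Previously known results

The next lemma collects results of [HS] and [A]. We recall the proof because we need it for links.

**Lemma 1.** *We have $\mathrm{br}\le\mathrm{psb}\le\mathrm{ct}\le\min(\mathrm{sp},\,2\,\mathrm{br}-1)$. If $\mathrm{psb}=\mathrm{br}$, then $\mathrm{sp}=\mathrm{br}$.*

*Proof.* As $w$ turns through $\pi$, each inflection point changes $\mu$ by one, and $\mu$ returns to its initial value. Thus $\mathrm{psb}\le\mathrm{ct}$.

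A $b$-bridge link is a plat on $2b$ strands in which an outermost strand has no crossings. Draw the other strands as convex graphs near a parabola, and the free strand as a concave graph above them. Only $2b-2$ of the caps need an inflection point, so $\mathrm{ct}\le2b-1$.

In a direction normal to an inflection tangent there are at least br nondegenerate maxima, because degenerate critical points can be perturbed away. In some nearby direction there is one more. So a diagram with $\mu\equiv\mathrm{br}$ has no inflection points. The remaining inequalities are immediate. ∎

Consequently

$$\mathrm{ct}=\mathrm{psb}\ \text{ if }\mathrm{psb}\le3,\qquad \mathrm{psb}\le\mathrm{ct}\le2\,\mathrm{psb}-3\ \text{ if }\mathrm{psb}\ge3.\tag{1}$$

The main theorem of [A] says that $\mathrm{ct}=3$ if and only if $\mathrm{psb}=3$, and identifies these knots. That paper also states that $\beta\le4$ when $\mathrm{sp}=3$. It poses two problems which, to my knowledge, have remained open:

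- Is there a knot with $\mathrm{psb}<\mathrm{ct}$?
- Is $\beta$ bounded by a quadratic function of sp? No general bound was known, and quadratic growth was only conjectured.

### New results

**Theorem A.** *For every $p\ge4$ there are infinitely many knots with $\mathrm{psb}=p<\mathrm{ct}$. For $p=4$ they have $\kappa+\tau=10\pi$. Hence the implication $\mathrm{psb}(K)=p\Rightarrow(\kappa+\tau)[K]=2\pi p$ holds for all knots if and only if $p\le3$.*

**Theorem B.** *A pair of positive integers $(p,c)$ equals $(\mathrm{psb}(L),\mathrm{ct}(L))$ for some link $L$ if and only if $p=c\le2$ or $3\le p\le c\le2p-3$.*

**Theorem C.** *Every link satisfies $\beta\le\mathrm{sp}^2$. For every $n\ge1$ there is a knot with $\mathrm{sp}\le n$ and $\beta\ge n^2/2-5n$.*

I do not determine ct for the knots of Theorem A when $p\ge5$, and I do not prove that $\mathrm{ct}-\mathrm{psb}$ is unbounded on knots.

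## 2. Braid index

Take an oriented diagram in the $xy$-plane on which $x$ is a Morse function with no critical point at a crossing. Call a crossing *bad* if a positive combination of its two tangent vectors points straight down. At a bad crossing, one strand runs rightward and the other leftward.

**Lemma 2.** *If the diagram has $t$ tangents pointing straight down and $c$ bad crossings, then $\beta\le t+c$.*

*Proof.* We use three known facts.

1. A diagram with no downward tangent and no positive bad crossing is the front of a transverse link in the standard contact $\mathbb R^3$. Its self-linking number $sl$ is the writhe [E, §2].
2. Every transverse link is transversely isotopic to a closed braid. A closed $n$-braid of exponent sum $e$ has $sl=e-n$ [B].
3. If $e_0$ is the exponent sum of a braid representative with $\beta$ strands, every braid representative satisfies $|e-e_0|\le n-\beta$. This is the generalized Jones conjecture, proved in [DP] and [LM].

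By facts 2 and 3, transverse representatives of the link have $sl\le e_0-\beta$, and those of its mirror image have $sl\le-e_0-\beta$.

Let the diagram have writhe $\omega$, with $c_+$ positive and $c_-$ negative bad crossings. At each positive bad crossing, bend one strand so that its tangent lies strictly between the downward direction and the tangent of the other strand. The crossing is no longer bad, and two downward tangents have been created.

Next, replace a neighborhood of each downward tangent by a small curl along which the tangent turns the other way round. Make the crossing of each curl negative. By fact 1 we obtain a transverse representative with $sl=\omega-t-2c_+$.

The mirror diagram similarly gives $sl=-\omega-t-2c_-$. Adding the two inequalities gives $-2t-2c\le-2\beta$. ∎

### Proof of Theorem C

*Upper bound.* Take a diagram with no inflection points and $n=\mathrm{sp}(L)$ maxima, in generic coordinates. Orient every component to turn left. The diagram consists of $n$ rightward arcs, which are graphs of strictly convex functions $g_j$, and $n$ leftward arcs, which are graphs of strictly concave functions $f_i$. The tangent points down exactly at the $n$ local minima of $x$.

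A bad crossing is a zero of some $f_i-g_j$ at which the derivative is positive. A concave function has at most one such zero. It has none if it vanishes at the left end of its domain, which happens for the $n$ pairs that share a left endpoint. Lemma 2 gives $\beta\le n+(n^2-n)=n^2$.

*Lower bound.* We may assume $n>10$. Put $r=\lfloor n/2\rfloor-1$. Choose $r$ segments in general position that rise from the $x$-axis and cross pairwise. Number them by their feet, from left to right. Replace each by a very thin left-turning hairpin, going up on its right side and down on its left.

Join the end of each hairpin to the start of the next by a left-turning arc in the lower half-plane. Join the last to the first in the same way, using one extra full turn. This gives a locally convex closed curve of rotation number $r+1$.

Each pair of hairpins bounds a small quadrilateral that is a counterclockwise Seifert circle. The rotation number is the number of counterclockwise Seifert circles minus the number of clockwise ones. So the total number $s$ of Seifert circles is at least $2\binom r2-(r+1)$.

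Now take two close parallel copies of the curve. Add two crossings between the copies along each edge of the original curve, and one further crossing along one edge. If the copies are sufficiently $C^2$-close, the result is a single locally convex curve. It has rotation number $2r+2\le n$ and $2s$ Seifert circles.

Each original crossing has become the pattern $\sigma_2\sigma_1\sigma_3\sigma_2$. Hence any two Seifert circles that share a crossing share at least two. In particular there is no nugatory crossing. Choose the crossings to alternate.

Diao, Hetyei and Liu [DHL, Theorem 1.1] proved that if no two Seifert circles of a reduced alternating diagram share exactly one crossing, then the braid index is the number of Seifert circles. Therefore
$$\beta=2s\ge2(r-1)^2-4\ge n^2/2-5n.\qquad∎$$

We also need a standard skein computation. Let $\nabla$ denote the Conway polynomial.

**Lemma 3.** *Let $L_q$ be obtained from an oriented link by inserting $q$ full twists in two adjacent, oppositely directed strands. Let $L_\infty$ be the oriented smoothing at one of these crossings. If $\nabla(L_\infty)\ne0$, then $\beta(L_q)\to\infty$ as $|q|\to\infty$.*

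*Proof.* With a suitable sign for $q$, the HOMFLYPT polynomials satisfy $P_q=v^2P_{q-1}+vzP_\infty$. Hence
$$(1-v^2)P_q=vzP_\infty+v^{2q}\big((1-v^2)P_0-vzP_\infty\big).$$
Both summands are nonzero at $v=1$, so the $v$-span of $P_q$ tends to infinity. Apply the inequality $\operatorname{span}_vP\le2\beta-2$ of [FW, Mo]. ∎

## 3. Crescent links and the proof of Theorem B

Fix integers $1\le k<b$ and a small $\varepsilon>0$. For $1\le j\le b$, put $x_j=10^j$ and let $g_j$ be the graph
$$y=x^2-j\varepsilon,\qquad -1-j/b\le x\le x_j+2 .$$

- For $j>k$, close $g_j$ with its chord.
- For $j\le k$, let $f_j$ be the graph $y=x^2$ over $[x_j-1,x_j+2]$. Join the left ends of $f_j$ and $g_j$ by a segment, and likewise the right ends. This makes a crescent.

These are $b$ nested simple closed curves. Orient them counterclockwise, round the corners, and bend the segments slightly outward. Curves $j>k$ become strictly convex. Curve $j\le k$ has exactly one negatively curved arc, consisting of $f_j$ and the corner at its left end. The slopes along this arc lie in $(x_j/2,\,3x_j)$, and these intervals are pairwise disjoint.

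Number strands from top to bottom, and insert the following braids.

- Over $[0,1]$, insert a braid $\phi$ in $g_1,\dots,g_b$.
- For $j\le k$, over $[x_j,x_j+1]$, insert the pure braid $\rho\,\sigma_1^{2q_j}\rho$ in $f_j,g_j,\dots,g_b$. Here $\rho=\sigma_2\cdots\sigma_{b-j+1}\sigma_{b-j+1}\cdots\sigma_2$ takes $g_j$ once around $g_{j+1},\dots,g_b$.

Draw the braid strands as graphs $y=x^2+\varepsilon h(x)$, choosing $\varepsilon$ after the braids. Then no inflection points are added, and the slope bounds persist. Call the resulting link $L(\phi;q)$.

The tangent map of the diagram has total degree $b$. So in any direction the number of critical points is $2b$ plus twice the number lying on negatively curved arcs. The latter number is at most one, because the slope intervals are disjoint. For the function $x$ it is zero. Thus

$$\mathrm{psb}(L(\phi;q))\le b+1,\qquad \mathrm{ct}(L(\phi;q))\le b+k.\tag{2}$$

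Take $\phi=1$. For $i\le k$ and $i<j$, components $i$ and $j$ form a link $W_{q_i}$ that depends only on $q_i$. It consists of two nested circles with $\sigma_2^2\sigma_1^{2q_i}\sigma_2^2$ inserted in $f_i,g_i,g_j$.

The strands $f_i,g_i$ are oppositely directed for every orientation of this link. Smoothing a crossing between them gives a connected sum of two Hopf links, which has $\nabla=\pm z^2$. By Lemma 3 there is a $Q$ such that

$$\beta(W_q)>4b^2\quad\text{for all }q\ge Q\text{ and all orientations.}\tag{3}$$

From now on all $q_j\ge Q$.

*Proof of Theorem B.* Necessity is (1). The unknot and trefoil give $(1,1)$ and $(2,2)$.

Let $L=L(1;q)$, and take a diagram and direction realizing $\mathrm{ct}(L)$. Then $b\le\mu\le2b$, since $L$ has $b$ components and (2) holds.

Suppose two of the components $1,\dots,k+1$ had no inflection points. By Theorem C they would form a link of braid index at most $4b^2$, contradicting (3). So $\nu\ge2k$, and $\mathrm{ct}(L)=b+k$.

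By Lemma 1, $\mathrm{psb}(L)\ne b$, so $\mathrm{psb}(L)=b+1$. Taking $b=p-1$ and $k=c-p+1$ gives all remaining pairs. ∎

## 4. A family of knots and their bridge spheres

A knot has no sublinks to which this argument could apply. We will choose $\phi$ so that every diagram of the knot $L(\phi;q)$ with $b$ maxima and few inflection points can be converted into a controlled diagram of $L(1;q)$.

From now on $b\ge3$ and $k=b-1$. The symbol $O(1)$ denotes a quantity bounded in terms of $b$ alone.

### Conventions

Surfaces are transverse to the oriented knot, and the intersection points are *punctures*. Curves avoid the punctures, and isotopies preserve the knot setwise.

A *c-disc* is a disc with at most one puncture. A curve on a punctured sphere is *essential* if it bounds no c-disc in that sphere. A *compressing disc* is an unpunctured disc on one side of the sphere with essential boundary.

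A *half* of a $2b$-punctured sphere is a disc $F$ containing all the punctures of one sign and no others. An essential curve *cuts* $F$ if it cannot be isotoped off $F$. An essential curve disjoint from $\partial F$ has linking number at least 2 in absolute value with the knot. Therefore an essential curve that bounds a c-disc in $S^3$ cuts both $F$ and the complementary half.

For a curve $a$ cutting $F$, let $\pi_F(a)$ be its subsurface projection to the curve graph of the punctured disc $F$. Put $d_F(a,a')=\operatorname{diam}(\pi_Fa\cup\pi_Fa')$. Inside $\pi_F$ and $d_F$, a disc stands for its boundary. We use these standard facts [MM]:

- $d_F$ satisfies the triangle inequality;
- $d_F(a,a')$ is bounded in terms of the intersection number of $a$ and $a'$;
- pseudo-Anosov maps have unbounded orbits in the curve graph.

Suppose the boundary of a tangle is a union of halves $F$ and $F'$. Call the tangle a *product* if it is $F\times I$ with vertical strings and with $\partial F\times I$ collapsed to $\partial F$. A product determines a homeomorphism $\psi:F\to F'$.

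**Lemma 4.** *Let $E,E'$ be compressing discs in a trivial $b$-string tangle whose boundary is a union of halves $F,F'$.*

(a) *If the tangle is not a product, then $d_F(E,E')=O(1)$, and likewise for $F'$.*

(b) *If it is a product, then $d_{F'}(\psi\pi_FE,\,E)=O(1)$.*

*Proof.* We use two results of Masur and Schleimer [MS, §12]. Let $X$ be an essential incompressible subsurface of the boundary of a handlebody $V$, cut by every essential disc.

- If the discs project to a set of diameter at least 61 in $X$, then $X$ is a horizontal boundary component of an $I$-bundle embedded in $V$ with horizontal boundary in $\partial V$ (Theorem 12.1).
- If $V=X\times I$, then the arcs that an essential disc in minimal position leaves on the two ends are within distance 6 in the arc and curve graph of $X$. (See also the formulation in [J].)

Let $V$ be the tangle exterior, $X=F\cap V$ and $X'=F'\cap V$. The second result gives (b).

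The group $H_1(V)$ is free on the meridians $e_1,\dots,e_b$, and every noncontractible simple curve in $X$ or $X'$ is nonzero in it. So $X$ satisfies the hypotheses above. Suppose the $I$-bundle exists.

The curves of $\partial X$ represent $e_1,\dots,e_b$ and $\sum e_i$, up to sign. No vertical annulus can join two of them, so the bundle is trivial. Its other end has boundary curves in the same classes, and so is isotopic to $X'$.

Each vertical annulus then cuts off from $V$ a region with torus boundary and free fundamental group, that is, a solid torus. The core of the annulus is primitive in $H_1(V)$, so the annulus is boundary-parallel. Hence the tangle is a product. This proves (a). ∎

### The knots

The sphere $\Sigma=\{x=2\}\cup\{\infty\}$ is a $b$-bridge sphere for $L(\phi;q)$. Let $Y\subset\Sigma$ be a rectangle enclosing just the punctures of $g_1,\dots,g_b$, and let $Z$ be the complementary half.

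The left tangle $B_-$ is a product, and gives a map $\psi:Y\to Z$. The right tangle $B_+$ is not a product. Otherwise $L(1;q)$ would be a closed pure braid, contradicting (3).

Let $E_0\subset B_+$ be the compressing disc surrounding the bridge disc of the first cap. It lies in $x<20$. Since $b\ge3$, its boundary does not depend on $q_{b-1}$. Put
$$\delta=d_Z(\psi\pi_YE_0,\,E_0).$$

Take $\phi=\phi_0\eta^m$, where $\phi_0$ induces a $b$-cycle and $\eta$ is a pure pseudo-Anosov braid. Then $K=L(\phi;q)$ is a knot, and $\delta$ is unbounded as $m$ varies. **Fix $m$ so that $\delta$ is sufficiently large in terms of $b$.**

By Lemma 4 and the triangle inequality, all compressing discs $E_\pm\subset B_\pm$ satisfy

$$d_Y(E_-,E_+)+d_Z(E_-,E_+)\ge\delta-O(1).\tag{4}$$

The next lemma adapts the method that Johnson, Minsky and Moriah [JMM] used for Heegaard splittings.

**Lemma 5.** *Every $b$-bridge sphere $\Lambda$ of $K$ is isotopic to one that contains $Y$.*

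*Proof.* Let $\Sigma_t$ and $\Lambda_s$, for $s,t\in(0,1)$, be the sweep-outs by parallel bridge spheres. Each runs between two spines, which are trees with one leaf on each string. Put the sweep-outs in general position, as in [RS, JT].

For each $s$, all but finitely many $t$ are then *regular*, meaning that $\Lambda_s\cap\Sigma_t$ is transverse and misses $K$. At an exceptional $t$ the intersection changes near at most two points. Each change is the birth or death of a circle, a band move, or a passage over a puncture. So curves from consecutive regular intervals have intersection number $O(1)$ in $\Sigma$.

**Step 1.** *For each $s$ there is a regular $t$ such that no curve of $\Lambda_s\cap\Sigma_t$ cuts $Y$, or none cuts $Z$.*

Suppose not. Let $M_0,\dots,M_n$ be the sets of curves essential in $\Sigma_t$, taken at one level from each successive regular interval.

Call $i$ *low* if $M_i$ is disjoint from an essential curve that bounds a c-disc in $B_-$. Define *high* using $B_+$. The index 0 is low, because $\Lambda_s$ misses a small meridian disc of an edge of the spine. Likewise $n$ is high. Choose a low $i_-$ and a high $i_+\ge i_-$ such that all indices strictly between them are neither.

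For $i_-<i<i_+$, every curve of $M_i$ is essential in $\Lambda_s$. Otherwise, choose one that bounds an innermost c-disc $\Delta\subset\Lambda_s$. The intersection curves inside $\Delta$ bound c-discs in $\Sigma_t$. By linking numbers, these have the same numbers of punctures as the corresponding subdiscs of $\Delta$. Replacing the outermost such subdiscs and pushing off $\Sigma_t$ gives a c-disc on one side of $\Sigma_t$. Then $i$ is low or high, a contradiction.

We claim that the curves in these intermediate $M_i$ represent at most $3(2b-3)$ isotopy classes in $\Sigma$. They are disjoint and essential in $\Lambda_s$, so they form at most $2b-3$ parallel families there. Let $U$ be the product region between the levels of $M_{i_-+1}$ and $M_{i_+-1}$.

Suppose two of the curves, $a$ and $a'$, cobound an unpunctured annulus in $\Lambda_s$. A circle of intersection with $\partial U$ that is trivial in this annulus bounds an unpunctured disc in $\partial U$, by the previous paragraph and linking numbers. Replace the outermost such subdiscs of the annulus by these discs. This shows that $a$ is homotopic in $U\setminus K$ either to $a'$ or to a curve of $M_{i_-+1}\cup M_{i_+-1}$. Each of those two sets has at most $2b-3$ isotopy classes, which proves the claim.

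Choose $a_i\in M_i$ cutting $Y$. Consecutive terms are at $d_Y$-distance $O(1)$, and only $O(1)$ classes occur between $i_-$ and $i_+$. Hence $d_Y(a_{i_-},a_{i_+})=O(1)$. The same argument applies to $Z$.

Finally, every c-disc $\Delta$ in a trivial tangle is disjoint from some compressing disc. To see this, take a compressing disc meeting $\Delta$ minimally. Circles of intersection have linking number zero and can be removed. If there are arcs, some outermost half-disc of $\Delta$ is unpunctured, and surgery along it reduces the intersection.

The definitions of low and high therefore give compressing discs $E_\pm\subset B_\pm$ for which both $d_Y(E_-,E_+)$ and $d_Z(E_-,E_+)$ are $O(1)$. This contradicts (4).

**Step 2.** *Some $\Lambda_s$ separates the boundaries of two parallel copies of $Y$.*

By Step 1, for each $s$ some regular $\Sigma_t$ contains a disc $F$, isotopic in $\Sigma_t$ to $Y$ or $Z$, with the following property: $\partial F$ misses $\Lambda_s$, and every curve of $F\cap\Lambda_s$ bounds a c-disc in $F$.

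Label $s$ *above* if some such $\partial F$ lies above $\Lambda_s$, and *below* if some such $\partial F$ lies below it. Both conditions are open. Small $s$ are labeled above, because a generic $\Sigma_t$ meets a thin neighborhood of the spine in small discs. Similarly, $s$ near 1 are labeled below. So some $s$ has both labels.

Let $F_1,F_2$ be the corresponding discs, which we may take at different levels. They are the ends of an embedded product $P\cong Y\times I$ in which $K$ is vertical. If they have the same type, $P$ lies between their levels. If one is a copy of $Y$ and the other of $Z$, then $P$ passes through the product $B_-$.

**Step 3.** *Surgery.*

Surger $\Lambda_s$ along innermost c-discs until it misses $F_1\cup F_2$. Then surger away the trivial circles of intersection with $\partial Y\times I$. Finally, compress as far as possible in $P\setminus K$.

The resulting union of spheres still meets an arc from $\partial F_1$ to $\partial F_2$ an odd number of times. By the classification of incompressible surfaces in products [W, Proposition 3.1], each of its components in $P\setminus K$ is a sphere, a boundary-parallel annulus, or horizontal. The first two kinds do not separate the ends of $P$. So one of the spheres contains a disc isotopic to $Y$. That sphere has at least $b$ punctures of one sign, and hence at least $2b$ in total.

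Trace this sphere back through the surgeries to $\Lambda_s$. Each step replaces a subdisc $\Delta'$ of the current sphere by a c-disc $\Delta$. The two discs have the same number of punctures modulo 2, so the number of punctures never increases. It therefore equals $2b$ throughout, and $\Delta$ and $\Delta'$ have equally many punctures.

By induction the current sphere is a bridge sphere, so $\Delta\cup\Delta'$ bounds a ball in a trivial tangle. That ball misses $K$ or meets it in one unknotted arc. So each step is an isotopy, and the lemma follows. ∎

Call a disc *standard* if it is the image of $Y$ under a homeomorphism of $(S^3,K)$. The disc $Z$ is standard, since $B_-$ is a product.

**Lemma 6.** *Let $\Lambda$ be a $b$-bridge sphere of $K$, with compressing discs $E_-,E_+$ on opposite sides. Then $\Lambda$ has a standard half $F$ with $d_F(E_-,E_+)\ge\delta/2-O(1)$.*

*Proof.* By Lemma 5 we may write $\Lambda=Y\cup Y'$. Cutting $S^3$ along $Y$ gives a copy of $B_+$, and regluing identifies $Y$ with $Z$ by $\psi$. The disc $Y'$ divides this copy into the two trivial tangles bounded by $\Lambda$.

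If one of these is a product, then a homeomorphism of $(S^3,K)$ takes the pair of halves $\{Y,Y'\}$ to $\{Y,Z\}$. The result then follows from (4).

Suppose neither is a product. Choose a compressing disc $E$ of $B_+$ that minimizes $|\partial E\cap\partial Y|$. This number is positive, and the arcs of $\partial E$ in $Y$ and $Z$ are essential.

Circles of $E\cap Y'$ have linking number zero, so they bound unpunctured discs in $Y'$ and can be removed. Every arc of $E\cap Y'$ is essential in $Y'$. Otherwise an outermost boundary compression would contradict minimality.

Thus $Y'$ cuts $E$ into discs whose boundaries cross $\partial Y$ and form no bigons with it in $\Lambda$. These are compressing discs for $\Lambda$. Choose one, $E'_+$, on the side adjacent to $Y$, and one, $E'_-$, on the side adjacent to $Z$. Then
$$\pi_YE'_+\subset\pi_YE,\qquad \psi\pi_YE'_-\subset\pi_ZE .$$
Lemma 4(a) for $B_+$ gives $d_Y(E'_-,E'_+)\ge\delta-O(1)$. Lemma 4(a) for the two sides of $\Lambda$ then gives $d_Y(E_-,E_+)\ge\delta-O(1)$. ∎

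## 5. Proof of Theorem A

**Proposition 7.** *We have $\mathrm{br}(K)=b$. Every diagram $D$ of $K$ with $b$ maxima in some direction has $\nu(D)\ge2b-2$.*

*Proof.* A perturbed bridge sphere has compressing discs on opposite sides whose boundaries meet at most twice. Lemma 6 excludes this for $b$-bridge spheres, so $\mathrm{br}(K)=b$.

Suppose $x$ has $b$ maxima on $D$ and $\nu(D)<2b-2$. After a small perturbation, the critical points, crossings and inflection points have distinct $x$-coordinates.

All minima precede all maxima. Otherwise, moving maxima past minima would produce a $b$-bridge sphere with disjoint compressing discs on opposite sides, coming from the last exchange. Lemma 6 excludes this too.

Let $x_-$ lie just after the last minimum and $x_+$ just before the first maximum. For $x\in[x_-,x_+]$ the level planes, completed at infinity, are bridge spheres. Identify them with one sphere $\Lambda$ by following the strands.

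At a level without crossings, order the punctures by $y$. Let $R_x$ be the set of essential curves bounding rectangles around consecutive punctures. These curves pairwise meet at most twice. Some member has linking number zero, and so cuts every half.

The sets $R_{x_-}$ and $R_{x_+}$ contain boundaries of compressing discs on opposite sides. By Lemma 6 there is a standard half $F$ with

$$d_F(R_{x_-},R_{x_+})\ge\delta/2-O(1).\tag{5}$$

**Locating $F$.** The critical points and inflection points cut $D$ into fewer than $4b$ graphs, each of convex or concave *type*. The sign of the curvature is determined by the type and the direction of travel, and changing either one reverses it.

A convex graph and a concave graph cross at most twice. So $[x_-,x_+]$ can be divided into $O(1)$ intervals of two kinds:

1. intervals containing at most one crossing;
2. intervals containing no inflection point and no crossing between different types.

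Across an interval of the first kind, $R_x$ moves by $O(1)$ in $d_F$.

On an interval of the second kind, group the strands into *blocks*, the maximal runs of consecutive strands of one type. All crossings occur within blocks.

No block has $2b-1$ or more strands. If one did, at least $2b-2$ of the arcs of $K\setminus\Lambda$ would have both ends in it. The two ends of such an arc have the same type and opposite directions, so the arc contains an inflection point. This would contradict $\nu(D)<2b-2$.

Hence the blocks with at least two strands lie in disjoint rectangles whose boundaries belong to $R_x$ throughout the interval. If one of these boundaries cuts $F$, then $R_x$ moves by $O(1)$ in $d_F$. The same holds if $F$ can be isotoped off all the rectangles, because the braiding is then supported away from $F$. The only remaining possibility is that $F$ can be isotoped into one rectangle.

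By (5), this last possibility occurs on some interval. Fix a level in that interval.

**Passing to the link.** Since $F$ is standard, inserting a suitable braid in a thin neighborhood $F\times I$ turns $K$ into $L(1;q)$ or its mirror image. In the diagram, this inserts a braid in the strands of one block. The $b$ components of the new link correspond to the $b$ arcs of $K\setminus F$.

The punctures of $F$ all have the same direction and type, and hence the same curvature sign. So each of these $b$ arcs has an even number of inflection points. As $\nu(D)<2b-2$, two of the arcs have none.

Each of these two arcs crosses the chosen level exactly once more, in the opposite direction. It has the opposite type there, so that strand lies outside the block.

Delete all other components. The remaining diagram represents some $W_{q_i}$ or its mirror image, and it has four vertical tangents. The inserted braid now involves only two strands with the same direction, so it contributes no bad crossing.

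Outside the inserted braid, the diagram consists of four graphs of one direction and type, and two graphs of the opposite direction and type. So there are at most 16 bad crossings. Lemma 2 gives $\beta(W_{q_i})\le20<4b^2$, contradicting (3). ∎

*Proof of Theorem A.* Put $b=p-1$. The number $\delta$ does not depend on $q_{b-1}$, so Proposition 7 holds for every $q_{b-1}\ge Q$.

Smoothing a crossing in that twist region gives a two-component link in which one component is a meridian of the other. Its linking number is $\pm1$, so its Conway polynomial is nonzero. By Lemma 3, $\beta(K)\to\infty$ as $q_{b-1}\to\infty$. We thus obtain infinitely many knots $K$ with $\beta(K)>(b+1)^2$.

For any diagram of such a knot and any direction, there are three cases.

- If $\mu=b$, then $\mu+\nu/2\ge2b-1\ge b+2$ by Proposition 7.
- If $\mu=b+1$, then $\nu>0$ by Theorem C, so $\mu+\nu/2\ge b+2$.
- Otherwise $\mu\ge b+2$.

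Hence $\mathrm{ct}(K)\ge b+2=p+1$. Lemma 1 now gives $\mathrm{psb}(K)\neq b$, so $\mathrm{psb}(K)=b+1=p$ by (2). For $p=4$, (2) gives $\mathrm{ct}(K)=5$. The case $p\le3$ of the last assertion is (1). ∎
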